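# The Hilbert schemes of Cohen–Macaulay space curves of degree five and six are connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the connectedness of the Hilbert scheme $H_{d,g}$ of locally Cohen–Macaulay curves of degree $d$ and genus $g$ in $\mathbb P^3$. It was known for $d\le4$ and for $g\ge\binom{d-3}2-1$. We prove it for $d=5$ and $d=6$ in every genus, and for $g>\binom{d-4}2+3$ in every degree. The proof does not classify irreducible components. We take initial curves with respect to several weights, and show that the curves for which this creates embedded points can be deformed.

## 1. Introduction

### 1.1. Motivations and results

We work over $\mathbb C$. A *curve* is a subscheme of $\mathbb P^3$ of pure dimension one without embedded points. The curves of degree $d$ and arithmetic genus $g$ form an open subscheme $H_{d,g}$ of the Hilbert scheme. The full Hilbert scheme is connected [H1], while the locus of smooth curves need not be. Martin-Deschamps and Perrin [MP] and Hartshorne [H3, H4] asked whether $H_{d,g}$ is connected.

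For $d\le2$ the scheme $H_{d,g}$ is irreducible. Connectedness was proved by Nollet [N1] for $d=3$, and by Nollet and Schlesinger [NS] for $d=4$, where there are already about $g^2/24$ irreducible components. It is also known for $g\ge\binom{d-3}2-1$ [MP, N2, A, H3, S]. These proofs begin with a list of the components, and the difficulty of making such a list has been the obstacle to going further [H4, §2.4].

Lella and Schlesinger [LS] introduced a different method, based on initial ideals for the weight $(d,2,1,1)$. With Hartshorne [HLS], they showed that every smooth curve specializes to an extremal curve, and they characterized the components that contain one. Not all components do, even for $d=4$.

Our main result covers the next two degrees.

**Theorem 1.1.** *For $d=5$ and $d=6$, every non-empty Hilbert scheme $H_{d,g}$ is connected.*

Along the way we obtain a result in all degrees.

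**Theorem 1.2.** *A curve of degree $d$ that contains a plane curve of degree at least $d-2$ lies in the connected component of the extremal curves. Consequently, every non-empty $H_{d,g}$ with $g>\binom{d-4}2+3$ is connected.*

For each $d\ge10$ this adds $d-9$ genera to the known range. We do not decide the question for the remaining pairs $(d,g)$.

The idea is to regard a curve as the family of its sections by a pencil of planes. The initial scheme for a weight is again a curve if the weighted Hilbert function of these sections is constant. The useful weights lie on walls, where two monomials have equal weight, because there the Hilbert function is expected to jump only in codimension two. The weight of [LS, HLS] is one such wall, and we use three more. Jumps in codimension one come from families of secant lines or from special singularities. We remove them by changing the embedding or by elementary modifications of the ideal sheaf.

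In §2 we set up these deformations, and in §3 we study families of secant lines. Theorem 1.2 is proved in §4. In §5 we treat the quintics and sextics with few secant lines, and §6 completes the proof of Theorem 1.1.

## 2. Review of the deformations of curves

### 2.1. General framework

A *component* of a curve $C$ is an irreducible component of $C_{\rm red}$. The vanishing of a form on $C$, and inclusions between curves, can be checked at generic points.

**Definition 2.1.**

- A *$k$-secant* of $C$ is a line that is not a component and meets $C$ in length at least $k$.
- The *order* of $C$ along a component $A$ is the largest $s$ with $I_C\subset I_A^s$ at the generic point of $A$. The multiplicity of $C$ along $A$ is then at least $\binom{s+1}2$. We call $C$ *thick* if $s\ge2$ for some $A$.
- A point $p$ is a *fat point* of $C$ if $I_{C,p}\subset\mathfrak m_p^3$. This forces $\deg C\ge6$.

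Let $C$ have degree $d$. Choose coordinates $x,y,z,w$ such that the line $M=\{z=w=0\}$ misses $C$, and put $O=[1:0:0:0]\in M$. Projection from $M$ is a finite flat map $\rho\colon C\to\mathbb P^1$. Thus $\mathcal A=\rho_*\mathcal O_C$ is a vector bundle of rank $d$, and it is a quotient algebra of $\operatorname{Sym}(\mathcal O(-1)x\oplus\mathcal O(-1)y)$.

The *fibres* $Z_t=\rho^{-1}(t)$ are the sections of $C$ by the planes through $M$. They lie in affine planes with coordinates $x,y$, where the lines through $O$ are $y=\text{const}$. The Hilbert function $h_Z$ of a plane section $Z$ increases strictly until it reaches $d$. For $q\in Z$, let $\operatorname{Soc}_q\subset\mathcal O_Z$ be the annihilator of the maximal ideal of $q$.

**Remark 2.2.**

1. An infinite family of $k$-secants sweeps out a surface, so its closure contains a $k$-secant meeting $M$. Hence if no fibre has a $k$-secant, then $C$ has only finitely many.
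2. A line $u=0$ is a $(d-1)$-secant of $Z$ if and only if $u\mathcal O_Z$ has length at most one, that is, $u\in\operatorname{Soc}_q$ for some $q$. In that case all the local socles of $Z$ have dimension at most two, because $\mathcal O_Z/(u)$ is curvilinear.
3. If $d\ge5$ and $Z$ has no $(d-1)$-secant, then $Z$ lies on at most one conic. Indeed, two conics through $Z$ must share a line, and this line is a $(d-1)$-secant.
4. The restriction sequences to $Z$ give Castelnuovo's bound $g\le h^1(\mathcal O_C)\le\sum_{n\ge1}(d-h_Z(n))$.

We use three kinds of deformations.

**Lemma 2.3** (Initial curves). *Give $x,y$ positive integer weights. Suppose that, for every $n$, the dimension of the span of the monomials of weight at most $n$ in $\mathcal O_{Z_t}$ is independent of $t$. Then $C$ specializes in $H_{d,g}$ to the curve defined by the associated graded algebra $\operatorname{gr}\mathcal A$.*

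*Proof.* Let $F_n\subset\mathcal A$ be the subsheaf generated by these monomials. By hypothesis $\mathcal A/F_n$ is locally free, and hence so is $\operatorname{gr}\mathcal A$. The Rees algebra $\bigoplus F_ns^n$ therefore defines a closed subscheme of $(\mathbb P^3\setminus M)\times\mathbb A^1$ that is finite and flat over $\mathbb P^1\times\mathbb A^1$. ∎

**Lemma 2.4** (Elementary modifications). *Let $C'$ be a curve and $L$ a line. The kernels of the surjections $I_{C'}\to\mathcal O_L(k)$ define an irreducible family of curves of constant degree and genus.*

*Proof.* The surjections form an open subset of a vector space, and each structure sheaf is an extension of $\mathcal O_{C'}$ by $\mathcal O_L(k)$. ∎

Finally, a *re-embedding* of $C$ is a closed embedding given by $(x',y',z,w)$ with $x',y'\in H^0(\mathcal O_C(1))=H^0(\mathcal A(1))$. The re-embeddings form an irreducible family containing $C$. To choose one we use the following dimension count.

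> **(B)** Suppose that a constructible subset of a globally generated vector bundle on $\mathbb P^1$ has codimension at least one in every fibre and at least two in the general fibre. Then a general section misses it.

### 2.2. Curves in a double plane

The scheme $H_{d,g}$ is non-empty exactly when $g=\binom{d-1}2$, or $d\ge2$ and $g=\binom{d-2}2-e$ with $e\ge0$ [H2]. In the first case it contains smooth plane curves. In the second case, take a reduced plane curve $P$ of degree $d-1$ containing a line $L$. The kernel of a surjection $I_P\to\mathcal O_L(e-1)$ defines a curve in $H_{d,g}$. So every non-empty $H_{d,g}$ contains a curve that lies in a double plane and has all multiplicities at most two.

Hartshorne and Schlesinger [HS] proved that the curves of degree $d$ and genus $g$ in a fixed double plane form a connected family. Hence all curves of $H_{d,g}$ lying in double planes belong to one connected component, which we denote by $\mathbf E$. It contains the extremal curves. Our task is to show that a given curve lies in $\mathbf E$.

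**Lemma 2.5.** *Let $d\ge5$. Then $C\in\mathbf E$ if $C$ contains a plane curve of degree at least $d-1$. The same holds if every fibre $Z$ satisfies the following conditions:*

1. *no line through $O$ is a $3$-secant of $Z$;*
2. *$1,y,\dots,y^{d-3}$ are linearly independent on $Z$;*
3. *on $Z$, the function $x$ is not a polynomial in $y$ of degree at most $d-3$.*

*Proof.* Let $B\subset\mathcal O_Z$ be the subalgebra generated by $y$.

In the first situation, choose $O$ off the plane. Then $1,\dots,y^{d-2}$ are independent in every fibre, and together with $x,y^{d-1}$ they span it. Lemma 2.3 applies with the weights $(d-1,1)$, which are those of [LS], and $x^2=0$ in the limit.

In the second situation, use the weights $(d-3,1)$. The $d-1$ monomials of weight at most $d-3$ are independent by (2) and (3). We claim that together with $y^{d-2}$ and $xy$ they span $\mathcal O_Z$.

By (1) and Nakayama's lemma, $\mathcal O_Z=B+Bx$. If $\dim B<d$, then $\mathcal O_Z/B$ is a cyclic $B$-module of length at most two, so it is spanned by $x$ and $xy$. If $\dim B=d$, then $x$ is a polynomial in $y$ of degree $d-2$ or $d-1$, so one of $xy,x$ has degree $d-1$. This proves the claim. Lemma 2.3 applies, and $x^2$ vanishes in the limit because its weight $2d-6$ exceeds $d-2$. ∎

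### 2.3. Multiple lines

We recall the filtration of Bănică and Forster [BF]. Let $C$ be supported on $L=\{x=y=0\}$, and put $N=I_L/I_L^2=\mathcal O_L(-1)^{2}$. The *generic Hilbert function* of $C$ is the sequence $\dim\mathfrak m^i/\mathfrak m^{i+1}$ of its local ring at the generic point of $L$.

Suppose this sequence is $(1,1,\dots,1)$ with $d\ge2$, or $(1,2,1,\dots,1)$ with $d\ge5$. Then there is a line subbundle $K\subset N$ such that each one-dimensional piece $\mathfrak m^i/\mathfrak m^{i+1}$ is the generic fibre of $(N/K)^{\otimes i}$. In the second case, this holds because the two quadratic relations must have a common linear factor, as $\mathfrak m^3\neq0$.

Write $N/K=\mathcal O_L(a)$, and call $a\ge-1$ the *type* of $C$. We have $a=-1$ exactly when $K$ is spanned by a constant linear form. Filter $\mathcal A$ by the saturations of the powers of $I_L$. Each graded piece is either $N$ or a line bundle of degree at least $ia$. Therefore
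$$a\ge0\ \Longrightarrow\ H^1(\mathcal O_C)=0.\tag{2.1}$$

## 3. Families of secant lines

**Lemma 3.1.** *Let $k\ge3$, and let $\mathcal F$ be an irreducible two-dimensional family of $k$-secants of $C$. If its members lie in a plane, then $C$ contains a plane curve of degree at least $k$. Otherwise $d\ge2k-2$, and $C$ is thick or has a fat point.*

*Proof.* The first assertion holds because a general line in a plane $H$ misses the embedded and isolated points of $C\cap H$. If all members pass through a point $p$, then $I_{C,p}\subset\mathfrak m_p^k$ and $d\ge\binom{k+1}2$.

Exclude these two cases. Then a general $\ell\in\mathcal F$ meets $C$ only at general points of components, and it is not tangent to $C_{\rm red}$. Let $p$ be a general point of a component $A$ of order $s_A$. A line through $p$ meets $C$ there in length exactly $s_A$, unless it lies in one of finitely many planes through the tangent line $T_pA$.

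*Suppose $\ell$ meets $C$ in at least two points.* Then $\ell$ joins general points $p\in A$ and $q\in B$ of two components, possibly equal, and $A\cup B$ is not planar. It follows that $B$ lies in no plane through $T_pA$. Indeed, otherwise either $B$ spans a plane containing every tangent line of $A$, or $B$ is a line and projection from it is constant on $A$.

If $\ell$ met $C$ in a third point, the chords through that point would form a cone containing $A$ and $B$. Then $T_pA$ and $T_qB$ would be coplanar for general $p,q$. Projection from $T_pA$ would be constant on $B$, which we have excluded. So $\ell$ meets $C$ in length $s_A+s_B\ge k$. Thus $C$ is thick, and
$$d\ge\binom{s_A+1}2+\binom{s_B+1}2\ge2k-2.$$

*Suppose $\ell$ meets $C$ in a single point $p\in A$.* If $s_A\ge k$ we are done. Otherwise the members through $p$ include a pencil in a plane $\Pi_p\supset T_pA$, and $\Pi_p$ varies with $p$. Choose local analytic coordinates $\sigma,\tau,t$ such that $A=\{\sigma=\tau=0\}$ and the surface $\sigma=0$ has tangent planes $\Pi_p$ along $A$. On a line of the pencil,
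$$t=t_0+c\tau+\cdots,\qquad\sigma=Q(c)\tau^2+\cdots.$$
Here $Q$ is given by the second fundamental form. It is a non-constant polynomial in $c$, because $\Pi_p$ varies.

Give $\sigma,\tau,t$ the weights $2,1,0$. For general $t_0$ and $c$, the order of a function on this line equals its weighted order. Hence all elements of $I_C$ have weighted order at least $k$. So $C$ is thick along $A$, with multiplicity at least $k+(k-2)$. ∎

**Lemma 3.2.** *Let $\mathcal F$ be an irreducible one-dimensional family of lines, sweeping out a surface $S$. Suppose that $C\cap\Pi$ is supported on $\ell$ for general $\ell\in\mathcal F$ and a general plane $\Pi\supset\ell$.*

1. *If $S$ is a plane, every component not in $S$ is a line through a common point of the members of $\mathcal F$.*
2. *If $S$ is not a plane, all components are lines. If the members have a common point, all components pass through it. If they have none, the components are disjoint.*

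*Proof.* Projection from $\ell$ is constant on each component, so each component lies in a plane with $\ell$. If a component is not a line, its plane is therefore $S$. A component that is a line meets every member, and this gives (1).

For (2), the lines through a point $p$ that meet a line missing $p$ lie in a plane. Also, a line meeting two incident lines lies in their plane or passes through their intersection. ∎

**Proposition 3.3.** *Let $d\ge5$. Either $C\in\mathbf E$, or $C$ has a re-embedding with only finitely many $d$-secants that fixes every plane subcurve of degree at least two.*

*Proof.* Assume $C\notin\mathbf E$. By Lemma 2.5, $C$ contains no plane curve of degree at least $d-1$. By Lemma 3.1, its $d$-secants form finitely many irreducible families of dimension at most one. We use induction on the number of one-dimensional families.

Let $\mathcal F$ be such a family, sweeping out $S$. A finite section of $C$ by a plane through a $d$-secant $\ell$ is a subscheme of $\ell$. So Lemma 3.2 applies, and $C$ has embedding dimension at most two at the points of $\ell$.

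*Case 1: $S$ is not a plane.* If the members had a common point $p$, they would meet $C$ only at $p$, and so would lie in the plane $T_pC$. Hence they have none, and the components are disjoint lines. Along a multiple component $A$, the tangent plane of $C$ is spanned by $A$ and $\ell$. It is not constant, so the type is non-negative.

Thus $C$ has no plane subcurve of degree at least two, and $\mathcal A(1)$ is globally generated by (2.1). The pairs $(u,v)\in\mathcal O_{Z_t}^2$ with $1,u,v$ dependent have codimension $d-2$. By (B), a general re-embedding has no collinear fibre, and Remark 2.2(1) applies.

*Case 2: $S$ is a plane $H=\{x=0\}$.* The one-dimensional part of $C\cap H$ has degree at most $d-2$. So the members have a common point $p$, where the general one meets $C$ in length $c\ge2$. Then $T_pC=H$, and Lemma 3.2 gives $C_{\rm red}\subset H$.

Take $p=[0:0:0:1]$. Near $p$, the curve is a divisor $f(y,z)=0$ on a smooth analytic surface $x=\varphi(y,z)$. The function $x$ vanishes on the section of $C$ by a general plane $z=\lambda y$. Hence
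$$\operatorname{ord}_pf=c,\qquad\operatorname{ord}_p\varphi\ge c,$$
and $x$ vanishes on $C$ at the generic point of every component that is not a line through $p$.

Since $C\notin\mathbf E$, we have $x^2\ne0$ along some line through $p$, say $L=\{x=y=0\}$. Let $m$ be its multiplicity, and let $y^r$ be the exact power of $y$ dividing $\varphi$. Then $2r<m$. Let $C'\subset C$ be the curve obtained by lowering the multiplicity of $L$ by one. The sheaf $I_{C'}/I_C=\mathcal O_L(k)$ is generated at $p$ by $f/y$.

We show that $k$ is positive. Let $G(y,z)$ be the product of the equations of the lines of $C$ through $p$, with their multiplicities. The form $x^2G/y^{2r+1}$ has degree $n=\deg G+1-2r$. It vanishes on $C'$ but not on $C$, so it is a non-zero section of $\mathcal O_L(k+n)$. This section vanishes at $p$ to order at least
$$(2c+\deg G-2r-1)-(c-1)=n+c-1.$$
Therefore $k\ge c-1$.

Choose $\gamma\in H^0(\mathcal O_L(k+1))\subset H^0(\mathcal O_C(1))$ generating $\mathcal O_L(k+1)$ at $p$. Replacing $x$ by $x+\varepsilon\gamma$ gives re-embeddings $C_\varepsilon$ that fix $C'$. Every plane subcurve of $C$ lies in $C'$: otherwise it would contain $L$ with multiplicity $m$, so its plane would be $T_pC=H$, and $x$ would vanish along $L$.

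On the section by $z=\lambda y$, the function $\gamma$ is a non-zero multiple of $y^{c-1}\in\mathbb C[y]/(y^c)$ at $p$. So the general member of $\mathcal F$ is not a $d$-secant of $C_\varepsilon$ for $\varepsilon\ne0$.

No new family appears. Every $d$-secant of $C_\varepsilon$ is a $(d-1)$-secant of the non-planar curve $C'$. By Lemma 3.1, these form finitely many families of dimension at most one, independent of $\varepsilon$. By semicontinuity, such a family consists of $d$-secants of a general $C_\varepsilon$ only if it does so for $C$. This completes the induction. ∎

## 4. Specialization to a double plane

**Proposition 4.1.** *Suppose that $C$ is not thick and has no fat point. Then $C\in\mathbf E$ in each of the following cases:*

- *(a) $d\ge5$, and $C$ contains a plane curve of degree $d-2$;*
- *(b) $d=5$;*
- *(c) $d=6$, and $C$ is neither a disjoint union of two triple lines nor a sextuple line of type $a\ge0$.*

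*Proof.* The re-embedding in Proposition 3.3 preserves these hypotheses. So we may assume that $C$ has finitely many $d$-secants. We check the conditions of Lemma 2.5 for a general pair $O\in M$.

*Condition (1).* By Lemma 3.1, no $3$-secant passes through a general point $O$.

*Condition (2).* In case (a) this holds because $O$ is off the plane. In general $\mathcal O_Z=B+Bx$, where $B$ is generated by $y$, so $\dim B\ge d/2$. This settles (b).

In case (c), suppose that some fibre $Z$ has $\dim B=3$. Then $\mathcal O_Z\cong B^2$, and every line through $O$ meeting $Z$ is a $2$-secant. As $C$ is not thick, its $2$-secants form a family of dimension at most two, so finitely many pass through $O$. No plane through the general line $M$ contains two of them. Thus $Z$ is supported on one such line $\ell=\{y=0\}$, its plane $\Pi$ is general among the planes through $\ell$, and $B=\mathbb C[y]/(y^3)$.

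Each component now lies in a plane through $\ell$. Since $O$ is general, all components are lines, and two of them can meet only on $\ell$. There are three possibilities.

- $Z$ has two points. Each has length three. Both move with $O$, since the chords through a fixed point sweep out at most a surface. So $C$ is a disjoint union of two triple lines.
- $Z$ has one point, which moves with $O$. Then $C$ is a sextuple line whose tangent plane varies, so $a\ge0$.
- $Z$ has one point $p$, independent of $O$. Then $(\ell,\Pi)$ is a general flag at $p$. The cube of a general linear form vanishing at $p$ is zero on $Z$, so $Z=V(\mathfrak m_p^3)\subset\Pi$. This contradicts (1).

All three are excluded.

*Condition (3).* The pairs $O\in M$ form a variety of dimension five. It suffices to show that the flags $O\in M\subset\Pi$ for which $x=q(y)$ on $Z=C\cap\Pi$, with $\deg q\le d-3$, form a set of dimension at most four.

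If $\deg q\le1$, then $\Pi$ contains a $d$-secant, and these flags have dimension at most $1+3$. In case (a) there is no other possibility, since $q$ agrees with a linear polynomial on a scheme of length $d-2$.

If $\deg q=2$, then $Z$ lies on a smooth conic, which is unique, and $M$ is its tangent line at $O$. These flags have dimension at most $3+1$.

If $\deg q=3$ and $d=6$, then $Z$ lies in the smooth locus of a cuspidal cubic with cusp $O$ and cuspidal tangent $M$. Fix $Z$. The cuspidal cubics form one orbit of $\operatorname{PGL}_3$. So a tangent vector to the family of those through $Z$ is a cubic form, modulo the given one, that vanishes on $Z$ and lies in the Jacobian ideal at the cusp. On the normalization it is a section of a line bundle of degree nine, vanishing on $Z$ and to order three at the cusp. Such sections form a space of dimension at most one. Again the flags have dimension at most $3+1$. ∎

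*Proof of Theorem 1.2.* By the known cases we may assume $d\ge5$. By Lemma 2.5 we may assume that the largest subcurve of $C$ in $H=\{x=0\}$ has degree exactly $d-2$. Let $F(y,z,w)$ be its equation. The sheaf $x\mathcal O_C$ then has degree two.

On each finite plane section, $x$ generates an ideal of length at most two. On $V(\mathfrak m_p^3)$ in a plane, a non-zero linear polynomial generates an ideal of length at least three. So $C$ has no fat point. If $C$ is not thick, Proposition 4.1(a) applies.

Suppose $C$ is thick along $A$. Since $x\mathcal O_C$ has degree two, $A\subset H$. Also $x\ne0$ along $A$. If $A$ is not a line, then $x\mathcal O_C$ has generic length one on $A$ and no other component, so $x^2=0$. We may therefore take $A=L=\{x=y=0\}$. Then $y^2\mid F$, and $C$ contains the curve
$$C'=V(x^2,xy,F)$$
of degree $d-1$. Write $I_{C'}/I_C=\mathcal O_R(k)$ for a line $R$.

If $R=L$, we may assume that $x^2$ has non-zero image in $\mathcal O_L(k+2)$, so $k\ge-2$. The relations among $x^2,xy,F$ vanish on $L$, so
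$$I_{C'}\otimes\mathcal O_L=\mathcal O_L(-2)^2\oplus\mathcal O_L(2-d).$$
Hence there is a surjection $I_{C'}\to\mathcal O_L(k)$ killing $x^2$, and $C\in\mathbf E$ by Lemma 2.4.

If $R\ne L$ and $R\subset H$, then $x^2=0$ on $C$.

If $R\not\subset H$, then $C=C'\cup R$. Let $p=R\cap H$. If $p\in L$, choose the coordinate $y$ to vanish on $R$. Write $F=yh$, and vary $h$ among the forms of degree $d-3$, keeping $h(p)=0$ if this holds initially. The curves $V(x^2,xy,yh)$ form a flat family, and their intersection with $R$ is constant near the given $h$. So their unions with $R$ form a flat family. For general $h$ we have $y\nmid h$, and the union is not thick. This proves the first assertion.

For the second assertion, the cases $d\le6$ are covered by Theorem 1.1, whose proof uses only the first. Let $d\ge7$, and suppose that a general plane section $Z$ has no $(d-2)$-secant. A scheme of length at most $2n+1$ with no $(n+2)$-secant imposes independent conditions in degree $n$ [BGI, Lemma 34]. So $h_Z(d-4)=d$.

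We also have $h_Z(1)=3$ and $h_Z(2)\ge5$. If $h_Z(3)=6$, Macaulay's bound shows that all later increments are at most one, contrary to $h_Z(d-4)=d$. Hence $h_Z(n)\ge\min(d,n+4)$ for $n\ge3$, and
$$g\le(d-3)+(d-5)+\binom{d-6}2=\binom{d-4}2+3.$$
For larger $g$, the general plane therefore contains a $(d-2)$-secant, so these secants move in a family of dimension at least two. Since $d<2(d-2)-2$, Lemma 3.1 gives a plane subcurve of degree at least $d-2$. ∎

**Remark 4.2.** The passage from collinear points in a general section to a plane subcurve was studied in general by Chiarli, Greco and Nagel [CGN1]. See [CGN2] for the curves on a quadric with a plane subcurve of degree $d-2$.

## 5. Quintics and sextics with few secant lines

**Proposition 5.1.** *Let $d\in\{5,6\}$. If $C$ has only finitely many $(d-1)$-secants, then $C\in\mathbf E$.*

*Proof.* For general $M$, no fibre has a $(d-1)$-secant, so each fibre lies on at most one conic. We connect $C$ either to $\mathbf E$ or to an irreducible family depending only on $d$ and $g$.

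*Step 1: $d=5$.* Every fibre has Hilbert function $1,3,5$. For the weights $(1,1)$, the initial curve satisfies $I_L^3\subset I\subset I_L^2$, where $L=\{x=y=0\}$. Such a curve is given by a line subbundle
$$q\colon\mathcal O_L(-2-e)\longrightarrow I_L^2/I_L^3=\mathcal O_L(-2)^3,\qquad e\ge0,\tag{5.1}$$
and has genus $2-e$. For fixed genus, these curves form an irreducible family.

*Step 2: $d=6$, and the general plane section lies on no conic.* Here $g\le3$ by Remark 2.2(4). Use the weights $(3,2)$. We claim that, for general $O\in M$, the monomials $1,y,x,y^2,xy$ are independent on each fibre and span it together with $x^2,y^3$.

This is clear for a section on no conic. The planes containing a $5$-secant contribute at most $1+3$ dimensions of flags $O\in M\subset\Pi$. The remaining planes form a set of dimension at most two, and their sections $Z$ lie on a unique conic. For such $Z$, the claim holds if $O$ is off the conic and $y^3$ is not a polynomial of degree at most two on $Z$. Both conditions hold for a general flag in $\Pi$, since cubes span the cubic forms and $h_Z(3)>h_Z(2)$. So the bad flags have dimension at most four, which proves the claim.

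By Lemma 2.3, $C$ specializes to the curve defined by the kernel of a surjection $(x^2,xy^2,y^3)\to\mathcal O_L(k)$, where $k$ is determined by $g$. These curves form an irreducible family by Lemma 2.4.

*Step 3: $d=6$, and the general plane section lies on a conic.* Every fibre has Hilbert function $1,3,5,6$. For the weights $(1,1)$, the initial curve $C_0$ contains a quintic $C'$ as in (5.1). The sheaf $I_{C'}/I_{C_0}=\mathcal O_L(k)$ is a quotient of $I_L^3/I_L^4$, so $k\ge-3$.

If $k\ge-2-e$, perturb the surjection $I_{C'}\to\mathcal O_L(k)$ by a non-zero map factoring through $I_{C'}/I_L^3=\mathcal O_L(-2-e)$. The fibres of $C'$ lie only on the conic $q$, so they have no $4$-secant. Hence the fibres of the new curve have no $5$-secant, and the general one lies on no conic. We are reduced to Step 2.

Otherwise $(e,k)=(0,-3)$. Then $C_0$ is given by a constant binary quadric $q$ and a constant functional on binary cubics that kills $xq$ and $yq$. These data form a $\mathbb P^1$-bundle over $\mathbb P^2$, and $q=x^2$ occurs. So $C\in\mathbf E$.

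*Step 4.* It remains to find one curve in $\mathbf E$ with finitely many $(d-1)$-secants for $d=5$ and each $g\le2$, and for $d=6$ and each $g\le3$. For $d=6$ such a curve cannot end in the last case of Step 3, where $g=4$. The following curves all lie in $\mathbf E$ by Proposition 4.1.

- For $g>0$, take a smooth connected curve. It has no $(d-1)$-secant, since projection from one would have degree at most one.
- For $d=6$ and $g\le0$, take the disjoint union of a smooth elliptic quartic and a double line of genus $g$. Neither has a $3$-secant.
- For $(d,g)=(5,0)$, take a twisted cubic and a smooth conic meeting transversally at one point. A $4$-secant must be one of the finitely many $2$-secants of the cubic in the plane of the conic.
- For $d=5$ and $g<0$, take the disjoint union of a twisted cubic and a double line of genus $g+1$ on $L$. Each point of $L$ lies on exactly one $2$-secant of the cubic, and this is a $4$-secant only if it is tangent to the double line. After a linear change of $x,y$ in the equations of the double line, tangency fails at one point, and hence at all but finitely many. ∎

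**Proposition 5.2.** *A curve $C$ of degree six lies in $\mathbf E$ in each of the following cases:*

1. *$H^1(\mathcal O_C)=0$;*
2. *$C$ is not thick, and its general plane section lies on no conic.*

*Proof.* We may assume that $C$ has infinitely many $5$-secants. Take $M$ general. Let $\mathcal V\subset\mathcal A$ be the sum of the line bundle summands of degree at least $-1$. Then $\mathcal V(1)$ is generated by $H^0(\mathcal O_C(1))$. In case (1), $\mathcal V$ has rank six.

In case (2), the monomials of degree at most two generate $\mathcal A$ generically, so $\mathcal A/\mathcal V\cong\mathcal O(-2)^r$. The map $\mathcal O(-2)^3\to\mathcal A/\mathcal V$ given by $x^2,xy,y^2$ is constant and generically surjective, so it is surjective everywhere. Some fibre $Z$ has a $5$-secant, and then $r\le h_Z(2)-h_Z(1)\le1$. Thus $\mathcal V$ has rank at least five.

By Remark 2.2(2), a re-embedded fibre has a $5$-secant only if a non-trivial linear combination of $x',y'$ lies in $\mathbb C\cdot1+\operatorname{Soc}_q$ for some $q$ with $\dim\operatorname{Soc}_q\le2$. In $\mathcal V_t^{2}$, this condition has codimension at least
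$$\operatorname{rank}\mathcal V-2-\dim\operatorname{Soc}_q.$$
In case (1) this number is at least two. In case (2) it is at least one, and it is at least two on the general fibre, which is curvilinear. By (B), a general re-embedding has finitely many $5$-secants. Apply Proposition 5.1. ∎

## 6. Proof of the main theorem

**Lemma 6.1.** *Let $d\in\{5,6\}$, and assume that the non-empty Hilbert schemes of curves of smaller degree are connected. Then every disconnected curve of degree $d$ lies in $\mathbf E$.*

*Proof.* Write $C=C_1\sqcup C_2$ with $C_i\in H_{d_i,g_i}$. The open set of disjoint pairs in $H_{d_1,g_1}\times H_{d_2,g_2}$ meets every orbit of $\operatorname{PGL}_4^2$. So it meets every irreducible component and every non-empty intersection of components, and it is connected.

By §2.2, we may therefore replace the $C_i$ by curves with all multiplicities at most two. They have no fat points, since $d_i\le5$. Proposition 4.1 applies to their union. ∎

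### 6.1. Degree five

A quintic has no fat point. By Proposition 4.1 and Lemma 6.1, we may assume that $C$ is connected and thick. For degree reasons it contains $V(I_L^2)$ for a line $L$. If another line $R$ of $C$ meets $L$, then $C$ contains the plane cubic $2L+R$, and the first assertion of Theorem 1.2 applies. Two cases remain.

*Suppose $C=V(I_L^2)\cup Q$, where $Q$ is a smooth conic meeting $L$.* If $L$ and $Q$ are coplanar, then $C$ lies in a double plane. Otherwise the two pieces meet in the length two scheme $W=Q\cap V(\mathfrak m_p^2)$, where $p=L\cap Q$.

The curve $V(I_L^2)$ is a cone with vertex $p$. Deform it to cones over three general points. These all contain $W$, and by semicontinuity they meet $Q$ exactly in $W$. So $C$ deforms to a reduced curve, and $C\in\mathbf E$.

*Suppose $C$ is supported on $L$.* If its generic Hilbert function is $(1,2,2)$, then $I_L^3\subset I_C$. There is no $4$-secant, and Proposition 5.1 applies.

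Otherwise the function is $(1,2,1,1)$, and $C$ contains the quartic $C_4$ with ideal $K\cdot I_L+I_L^3$. If $a=-1$, then $C_4=V(x^2,xy,y^3)$ contains a plane cubic, and we are done. If $a\ge0$, then $I_{C_4}/I_C=\mathcal O_L(k)$ with $k\ge3a$. Hence there is a surjection
$$I_{C_4}\longrightarrow I_{C_4}/I_L^3=\mathcal O_L(-3-a)^2\longrightarrow\mathcal O_L(k).$$
Its kernel contains $I_L^3$. Lemma 2.4 reduces us to the case just treated. This proves Theorem 1.1 for $d=5$.

### 6.2. Degree six

By Lemma 6.1 we may assume that $C$ is connected.

Suppose first that $C$ is not thick. If it has a fat point, a section through that point lies on no conic, so the general section lies on none, and Proposition 5.2(2) applies. A sextuple line of type $a\ge0$ is covered by (2.1) and Proposition 5.2(1). The other cases are covered by Proposition 4.1.

If $C$ is thick along a conic, it lies in a double plane. So we may assume that $C\supset V(I_L^2)$, where $L=\{x=y=0\}$. By Proposition 5.1 and the first assertion of Theorem 1.2, we may also assume:

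- $C$ has an irreducible one-dimensional family $\mathcal F$ of $5$-secants;
- $C$ contains no plane curve of degree at least four and lies in no double plane.

Let $\ell\in\mathcal F$ be general, let $\Pi\supset\ell$ be a general plane, and put $Z=C\cap\Pi$. Let $u$ be the equation of $\ell$ in $\Pi$. At $q=L\cap\Pi$ the scheme $Z$ has embedding dimension two, so $u\neq0$ there. By Remark 2.2(2), $u\in\operatorname{Soc}_q$. Thus $Z$ is contained in $\ell$ away from $q$, and
$$I_{Z,q}=(u^2,uv,v^j),\qquad j\ge2,\tag{6.1}$$
in linear coordinates $u,v$ at $q$.

In particular, Lemma 3.2 applies to $\mathcal F$. Moreover, $\mathcal O_Z/I_L^3$ has length at most four. By semicontinuity, the generic Hilbert function of $C$ along $L$ is $(1,2,1,\dots,1)$. Let $m\ge3$ be the multiplicity of $L$.

**The case $m=6$.** If $a\ge0$, use (2.1) and Proposition 5.2(1). Suppose $a=-1$, so that $C$ contains $C_4=V(x^2,xy,y^3)$. In the generic local ring we have $x\mathfrak m\subset\mathfrak m^3$ and $\mathfrak m^3=(y^3)$, with $y^4\ne0$. Since $x^2\mathfrak m\subset\mathfrak m^5=0$, it follows that $x^2\in\mathfrak m^4$.

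Let $C_5\subset C$ be the quintic defined generically by $\mathfrak m^4$. Its ideal is the kernel of a surjection
$$I_{C_4}\to\mathcal O_L(n),\qquad(x^2,xy,y^3)\mapsto(0,\alpha,\beta).$$
We have $\alpha\ne0$, since $C$ contains no plane quartic. So $n\ge-2$, and
$$I_{C_5}=(x^2,\ xy^2,\ y^4,\ \beta xy-\alpha y^3).$$
Modulo $(x^2)+I_LI_{C_5}$, the only relation among the last three generators is $\beta xy^2=\alpha y^4$. Therefore
$$I_{C_5}/\big((x^2)+I_LI_{C_5}\big)\cong\mathcal O_L(-n-5)\oplus\mathcal O_L(n-1).$$

Write $I_{C_5}/I_C=\mathcal O_L(k)$. Multiplication by $y$ gives a non-zero map $\mathcal O_L(n-1)\to\mathcal O_L(k)$, so $k\ge n-1\ge-n-5$. Hence some surjection $I_{C_5}\to\mathcal O_L(k)$ kills $x^2$, and $C\in\mathbf E$ by Lemma 2.4.

**The case $m\le5$.** Now $C$ has at least two components.

*Step 1: the members of $\mathcal F$ and the curve $C_{\rm red}$ lie in one plane.*

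Suppose $\mathcal F$ does not sweep out a plane. Since $C$ is connected, Lemma 3.2 shows that all components and all members pass through a point $p\in L$. Then (6.1) holds at $p$ with $j=5$. The ideal $I_{C,p}\subset I_L^2$ therefore has a non-zero quadratic initial form, which is a form in $x,y$ and vanishes on every member. So the members lie in a plane after all. Call this plane $H$.

Suppose a component $R$ is not in $H$. By Lemma 3.2 it is a line through a common point $p$ of the members. By connectedness, a second component passes through $p$. If $p\notin L$, then $Z$ is curvilinear of length at least two at $p$. So $T_pC$ has dimension at most two and contains both $H$ and $R$, which is impossible.

If $p\in L$, then $j\ge3$ in (6.1). The quadratic initial forms of $I_{C,p}$ are forms in $x,y$, and their restrictions to $\Pi$ span $\langle u^2,uv\rangle$. So they span $u'\cdot\langle x,y\rangle$ for a linear form $u'$ vanishing on $\ell$. This form is independent of $\ell$ up to a scalar, so it defines $H$. The initial form $u'^2$ vanishes on $R$, again a contradiction. This proves Step 1.

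Take $H=\{x=0\}$. The largest subcurve $P$ of $C$ in $H$ has degree at most three, and it contains $2L$ and all the other components. So $P=2L+R$ for a line $R$, which has multiplicity $6-m$ in $C$.

Choose $M$ in one of the planes $\Pi$ above, say $\Pi=\{z=0\}$. Let
$$\mathcal J=\rho_*(I_P/I_C)\subset\mathcal A.$$
This is a subbundle of rank three, and $x\in H^0(\mathcal J(1))$.

*Step 2: $\mathcal J(1)$ is globally generated, and at each point of a general fibre the ideal $\mathcal J_t$ is spanned by powers of $x$.*

Let $m\le4$. The local bases of $\mathcal J_t$ at $L$ and at $R$ are $\{x\}$ and $\{x,x^2\}$ if $m=3$. If $m=4$ they are $\{x,x^2\}$ and $\{x\}$, because $x^2\ne0$ on $C$.

The functions $x,x^2,xy$ are independent on a general fibre. Indeed, suppose $x(c_0+c_1x+c_2y)=0$. The point on $L$ gives $c_0=0$, the point on $R$ then gives $c_2=0$, and finally $c_1=0$. Both $x^2$ and $xy$ vanish on the fibre $z=0$, where $x\in\operatorname{Soc}_q$. So $x,\ x^2/z,\ xy/z$ are sections of $\mathcal J(1)$ that generate it generically. On $\mathbb P^1$ this implies global generation.

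Let $m=5$, and let $K$ and $a$ be as in §2.3 for the part of $C$ on $L$. By (6.1), $K$ is spanned by $x$ at the point $z=0$. If $a=-1$, then $C$ would contain the triple line $3L\subset H$, contrary to $P=2L+R$. So $a\ge0$, and $x\notin K$ generically.

Thus $x,x^2,x^3$ form a basis of the general $\mathcal J_t$. Filter $\mathcal J$ by the saturations of $xI_L^i\mathcal O_C$. The graded pieces are line bundles receiving non-zero maps from $\mathcal O(ia-1)$ for $i=0,1,2$. Their degrees are at least $-1$, which proves Step 2.

*Step 3: re-embedding.*

Replace $x$ by a general $x'\in H^0(\mathcal J(1))$. This fixes $P$. A $5$-secant of a new fibre meets the collinear length three section of $P$ in length at least two, so it is the line $x'=0$. It therefore exists only if
$$x'(t)\in\mathcal J_t\cap\operatorname{Soc}_q\quad\text{for some }q\text{ with }\dim\operatorname{Soc}_q\le2.$$
This condition has codimension at least one in every $\mathcal J_t$. For general $t$, Step 2 shows that $\mathcal J_t\cap\operatorname{Soc}_q$ has dimension at most one, so the codimension is at least two.

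By (B) and Remark 2.2(1), the re-embedded curve has only finitely many $5$-secants. Proposition 5.1 gives $C\in\mathbf E$. This completes the proof of Theorem 1.1. ∎
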